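\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\core}{\mathfrak{core}}
\DeclareMathOperator{\Tr}{Tr}

\title{New Bounds on Small Cores in 3-uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solymosi and Solymosi proved that a 3-uniform hypergraph on $n$ vertices with no core (subgraph of minimum degree at least 2) on at most 15 vertices has $o(n^2)$ edges. They conjectured that the same holds with 9 in place of 15. We improve their bound to $O(n^2(\log\log n/\log n)^{1/7})$, by a proof that avoids the removal lemma. We also disprove their conjecture: there are hypergraphs with $\Omega(n^2)$ edges and no core on at most 10 vertices. The construction is algebraic, and we show that large non-degenerate algebraic triple systems always have many cores on at most 11 vertices.
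\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of edges needed to force a small core in a 3-uniform hypergraph. By a core we mean a non-empty subgraph of minimum degree at least two. Following Solymosi and Solymosi \cite{SS}, we write
\[ \core(n,k)=\min\{t: e(H_n^3)\geq t \Rightarrow H_n^3 \mbox{ has a core on at most $k$ vertices}\}, \]
where $H_n^3$ ranges over the 3-uniform hypergraphs on $n$ vertices. They showed that $\core(n,k)=\Theta(n^2)$ for $k=6,7,8$. Their main theorem and their conjecture are the following.

\begin{thm}[Solymosi and Solymosi]\label{old}
$\core(n,15)=o(n^2)$.
\end{thm}

\begin{conj}[Solymosi and Solymosi]\label{nine}
$\core(n,9)=o(n^2)$.
\end{conj}

The proof of Theorem \ref{old} rests on the $(6,3)$ theorem of Ruzsa and Szemer\'edi \cite{RSz}. With Fox's bound for the removal lemma \cite{Fox} it gives $\core(n,15)\leq n^2 2^{-\Omega(\log^* n)}$, and we know of no better bound in the literature.

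Conjecture \ref{nine} was motivated by the $(9,6)$ case of the conjecture of Brown, Erd\H os, and S\'os \cite{BES}. There are two linear cores with nine vertices and six edges, the $3\times 3$ grid and the prism. Gishboliner and Shapira \cite{GS} constructed linear grid-free hypergraphs with $\Omega(n^2)$ edges, and further constructions are due to Solymosi \cite{So} and Pohoata \cite{Po}. It is noted in \cite{GS} that each core on at most nine vertices can be avoided on its own, and the question of avoiding all of them together is left open. The closest result is that of Kong, Shangguan, and Wang \cite{KSW}. They found linear tripartite hypergraphs with $n^2\exp(-O((\log n)^{2/3}))$ edges in which no $\ell+3$ vertices span $\ell$ edges, for $3\leq\ell\leq 11$. These have no core on at most 11 vertices. In the other direction, Colbourn and Fujiwara \cite{CF} showed that every non-trivial Steiner triple system has a core on at most 10 vertices.

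We strengthen Theorem \ref{old} and disprove Conjecture \ref{nine}. Theorems \ref{core15} and \ref{core10} state that
\[ \core(n,15)=O\left(n^2\Big(\frac{\log\log n}{\log n}\Big)^{1/7}\right)
\qquad\mbox{and}\qquad \core(n,10)=\Theta(n^2). \]
Theorem \ref{core11} shows that 10 is the limit of our method of construction. The bounds are collected in Table \ref{table}.

A hypergraph is \emph{linear} if any two edges share at most one vertex. In a linear tripartite hypergraph with classes $A,B,C$ we often view an edge $(a,b,c)$ as a graph edge $ab$ with \emph{label} $c$. This gives a simple bipartite graph in which the edges of each label form a matching. Paths, cycles and walks refer to this graph. Logarithms are natural.

\section{Very small $k$ (6 to 10)}

\begin{thm}\label{core10}
There are constants $c_1,c_2>0$ such that, for all large $n$,
\[ c_1n^2\leq \core(n,10)\leq\core(n,9)\leq c_2n^2. \]
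\end{thm}

The upper bound follows from $\core(n,6)=O(n^2)$, proved in \cite{SS}. That paper also shows that cores on \emph{exactly} ten vertices can be avoided with $\Omega(n^2)$ edges. Here the smaller cores have to be avoided too.

Let $q=2^m$ with $m$ odd, and let $\Tr:\FF_q\to\FF_2$ be the trace. Then $\Tr(1)=1$ and $\Tr(r^2+r)=0$ for every $r$, and $q-1$ is coprime to 6. Take disjoint copies $A=\FF_q$, $B=\FF_q$, $C=\FF_q\setminus\{0\}$, and put $L_c(a)=c^2a+c$. Let $H_q$ be the hypergraph with the $q(q-1)/2$ edges
\[ \{(a,b,c)\in A\times B\times C : b=L_c(a),\ \Tr(ac)=0\}. \]
As in \cite{GS}, the coefficients of the affine maps $L_c$ lie on a parabola, and this excludes the grid. The new ingredient is that in characteristic two the trace condition excludes the prism.

\begin{lem}\label{few}
$H_q$ has $O(q^2)$ cores on at most 10 vertices.
\end{lem}

\begin{proof}[Proof of Theorem \ref{core10}]
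Choose the largest admissible $q\leq n/3$, so that $q\geq n/12$. Keep each edge of $H_q$ independently with probability $\varepsilon$, then delete one edge from each surviving core on at most 10 vertices. A core has at least two edges, so the expected number of remaining edges is at least $\varepsilon q(q-1)/2-O(\varepsilon^2q^2)$. This is $\Omega(n^2)$ if $\varepsilon$ is a small enough constant. Add isolated vertices to reach $n$ vertices.
\end{proof}

The rest of the section proves Lemma \ref{few}. We start with three observations.

First, for distinct $x,y\in C$ we have $L_x(a)=L_y(a)$ if and only if $a(x+y)=1$. In that case $\Tr(ax)\neq\Tr(ay)$. As each $L_c$ is a bijection, $H_q$ is linear. Moreover,
\begin{equation}\label{fix}
L_y^{-1}L_x \mbox{ is affine, with slope $(x/y)^2\neq1$ and unique fixed point } \frac1{x+y}.
\end{equation}

Second, if $b\in B$ is joined to distinct $a,a'\in A$ with labels $u,v$, then $u\neq v$ and
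\begin{equation}\label{col}
u^2a+v^2a'=u+v.
\end{equation}
Two common neighbours of $a,a'$ give linearly independent equations in $a,a'$. Indeed, if the second pair of labels were $(\kappa u,\kappa v)$, then \eqref{col} would give $\kappa^2=\kappa$, so $\kappa=1$ and the neighbours would coincide. Thus the four labels determine $a$ and $a'$.

Third, the map $(a,b,c)\mapsto(b,a,1/c)$ preserves the equation $b=c^2a+c$ and changes $ac$ to $b/c=ac+1$. We shall use only that $\Tr(ac)$ has the same value on all edges, so we may exchange the roles of $A$ and $B$.

The \emph{type} of a core lists its numbers of vertices in $A$, $B$ and $C$. If these numbers, in increasing order, are $s_1\leq s_2\leq s_3$, then the core has at least $2s_3$ and at most $s_1s_2$ edges. Up to exchanging $A$ and $B$, the possible types on at most 10 vertices are therefore
\[ (\ell,\ell,2)\ \mbox{ for } \ell=2,3,4,\qquad (2,3,3),\quad (3,3,3),\quad (2,4,4),\quad (3,4,3),\quad (3,3,4). \]
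It is enough to show that there are $O(q^2)$ possible vertex sets for each type.

\subsection{$k=6,7,8$}

We treat all types with a class of size two here, including those on ten vertices.

\begin{lem}\label{two}
$H_q$ has no core of type $(\ell,\ell,2)$ with $\ell\leq4$, and none of type $(2,4,4)$. It has $O(q^2)$ cores of type $(2,3,3)$.
\end{lem}

\begin{proof}
A core of type $(\ell,\ell,2)$ with labels $x,y$ contains an alternating cycle of length $2j$, where $2\leq j\leq4$. Put $Q=L_y^{-1}L_x$. A vertex $a\in A$ of the cycle satisfies $Q^j(a)=a\neq Q(a)$. But $j$ is coprime to $q-1$, so the slope of $Q^j$ is not 1, and its only fixed point is that of $Q$. This is a contradiction.

Now take a core of type $(2,\ell,\ell)$, with $\ell\in\{3,4\}$ and vertices $a,a'\in A$. Each of its vertices in $B$ is joined to $a$ and $a'$ with labels $c$ and $\pi(c)$, where $\pi$ is a permutation of the $\ell$ labels. It has no fixed point, and a 2-cycle would give a core of type $(2,2,2)$. So $\pi$ is a single cycle $(c_1\,\ldots\,c_\ell)$, and by \eqref{col}
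\[ c_i^2a+c_{i+1}^2a'=c_i+c_{i+1}\qquad(i \bmod \ell). \]
Summing gives $(a+a')(\sum c_i)^2=0$, so $\sum c_i=0$. If $\ell=4$, then adding the first and third equations gives $(a+a')(c_1+c_3)^2=0$, which is impossible. If $\ell=3$, then $c_1,c_2$ determine $c_3$, then $a,a'$, and then the whole core.
\end{proof}

\subsection{$k=9$}

\begin{lem}\label{core9}
$H_q$ has no core of type $(3,3,3)$.
\end{lem}

\begin{proof}
Two labels of degree three would give a core of type $(3,3,2)$, so the degrees of the labels are $2,2,2$ or $3,2,2$. In the first case the graph is a hexagon, and its labels in cyclic order are $x,y,z,x,y,z$ (the grid) or $x,z,x,y,z,y$ (the prism).

\medskip
\emph{The grid.} This is the calculation of \cite{GS}, adapted to our equation. The six edges can be written as $(a_i,b_j,c_k)$ with $\{i,j,k\}=\{1,2,3\}$. Equation \eqref{col} at $b_j$ reads $c_k^2a_i+c_i^2a_k=c_k+c_i$. Multiply it by $c_j^2$ and sum over $j$. Every term on the left appears twice, so
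\[ 0=c_1^2(c_2+c_3)+c_2^2(c_3+c_1)+c_3^2(c_1+c_2)=(c_1+c_2)(c_2+c_3)(c_3+c_1). \]
This is impossible, since the labels are distinct.

\medskip
\emph{The prism.} Some $a\in A$ and $b\in B$ are joined by two paths, labelled $x,z,x$ and $y,z,y$. The first path gives $b=L_xL_z^{-1}L_x(a)$, that is,
\[ z^2b=ax^4+x^3+x^2z+xz^2=a(x+z)^4+(x+z)^3+az^4+z^3. \]
The same holds with $y$ in place of $x$. Adding the two equations, we get
\[ a(x+y)^4=(x+z)^3+(y+z)^3. \]
Divide by $(x+y)^3$ and put $r=(x+z)/(x+y)$. Then
\[ ax+ay=r^3+(r+1)^3=r^2+r+1. \]
The right side has trace 1. The left side has trace 0, because $a$ lies on edges labelled $x$ and $y$. This is a contradiction.

\medskip
\emph{Seven edges.} Let $z$ have degree three, and put $Q=L_z^{-1}L_x$ and $R=L_z^{-1}L_y$. An edge labelled $x$ at $a\in A$ gives an arc $a\to Q(a)$ among the three vertices of the core in $A$. The two such arcs have distinct heads and distinct tails, and they form no loop or 2-cycle. Hence they form a path $a_1\to a_2\to a_3$.

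In the same way the edges labelled $y$ give a path of arcs $a\to R(a)$, which by linearity shares no arc with the first. Since $a_3$ and $L_z(a_1)$ have degree at least two, the second path has an arc leaving $a_3$ and an arc entering $a_1$. So it is $a_3\to a_2\to a_1$. The affine map $RQ$ then fixes $a_1$ and $a_2$, so $R=Q^{-1}$. But $Q$ and $R$ have different fixed points by \eqref{fix}.
\end{proof}

\subsection{$k=10$}

\begin{lem}\label{343}
$H_q$ has $O(q^2)$ cores of type $(3,4,3)$.
\end{lem}

\begin{proof}
Such a core has at least eight edges, so two labels $x,y$ have degree three. Let $z$ be the third label, and put $Q=L_y^{-1}L_x$ and $R=L_y^{-1}L_z$. By Lemma \ref{two}, the matchings labelled $x$ and $y$ cover different triples of the four vertices in $B$, so these triples share exactly two vertices. As above, the vertices in $A$ can therefore be named $a_1$, $a_2=Q(a_1)$, $a_3=Q(a_2)$. Put $a_4=Q(a_3)$. With $\lambda=(x/y)^2$ and $f=1/(x+y)$, we have $a_i=f+\lambda^{i-1}t$ for some $t\neq0$.

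The two vertices $L_y(a_1)$ and $L_x(a_3)=L_y(a_4)$ are each covered by only one of the two matchings, so both lie on edges labelled $z$. Thus $R(a_i)=a_1$ and $R(a_j)=a_4$ for some distinct $i,j\leq3$. The slope of $R$ is then
\[ \Big(\frac zy\Big)^2=\frac{a_1+a_4}{a_i+a_j}=\frac{1+\lambda^3}{\lambda^{i-1}+\lambda^{j-1}}, \]
so $x,y,i,j$ determine $z$. The affine map $RQ^{i-1}$ fixes $a_1$, and by \eqref{fix} it does not fix $f$. Hence $a_1$ is its only fixed point, and $x,y,i,j$ determine every vertex of the core.
\end{proof}

\begin{lem}\label{334}
$H_q$ has $O(q^2)$ cores of type $(3,3,4)$.
\end{lem}

\begin{proof}
Keep two edges of each label, and write the label of $a_ib_j$ in cell $(i,j)$ of a $3\times3$ array. We may assume that the empty cell is $(3,3)$. The last row and the last column cannot share two labels, since the upper left $2\times2$ block would then be a core of type $(2,2,2)$. So they share one label or none. Up to exchanging the first two rows or the first two columns, the array is accordingly
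\[ \begin{array}{|c|c|c|}\hline x&y&w\\ \hline z&x&y\\ \hline w&z&\\ \hline\end{array}
\qquad\mbox{or}\qquad
\begin{array}{|c|c|c|}\hline y&z&x\\ \hline w&x&y\\ \hline z&w&\\ \hline\end{array}\ . \]
By \eqref{col} the labels determine $a_1,a_2$, and hence all the vertices. It remains to count the quadruples of labels.

The square of a label in cells $(i,j)$ and $(i',j')$ is $(b_j+b_{j'})/(a_i+a_{i'})$. Comparing these four ratios gives
\begin{equation}\label{w}
w=\frac{z(x+y)}{x+z}\qquad\mbox{or}\qquad w=\frac{z(x+y)}{x+y+z},
\end{equation}
respectively. The second formula comes from $1/w=1/z+1/(x+y)$, so its denominator is not zero.

Let $u_j,v_j$ be the first two entries of column $j$. The three equations \eqref{col} have the common solution $(a_1,a_2)$, so the determinant with rows $(u_j^2,v_j^2,u_j+v_j)$ vanishes. Substituting \eqref{w} and clearing denominators gives a polynomial equation of bounded degree in $x,y,z$. The polynomial is not zero: on setting $z=0$, and thus $w=0$, the two determinants become
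\[ \begin{vmatrix}x^2&0&x\\ y^2&x^2&x+y\\ 0&y^2&y\end{vmatrix}
=\begin{vmatrix}y^2&0&y\\ 0&x^2&x\\ x^2&y^2&x+y\end{vmatrix}=xy(x+y)^3. \]
A non-zero polynomial of bounded degree has $O(q^2)$ zeros in $\FF_q^3$.
\end{proof}

Lemmas \ref{two}--\ref{334} cover all the types, and Lemma \ref{few} follows.

\section{Small $k$ (11 to 15)}

The main result of this section is the bound on $\core(n,15)$. We first show that for algebraic triple systems 15 can be lowered to 11. The two arguments are independent.

\subsection{$k=11$}

Let $q$ be any prime power and let $3\leq N\leq D$. Let $V$ be the zero set of polynomials $F_1,\ldots,F_{N-2}\in\FF_q[t_1,\ldots,t_N]$ of degree at most $D$. The triples $(t_1,t_2,t_3)$ with $t\in V(\FF_q)$ form a tripartite hypergraph on three copies of $\FF_q$, which we call an \emph{algebraic triple system of complexity $D$}. It is \emph{non-degenerate} if at some $v\in V(\FF_q)$ the Jacobian of the $F_i$ has rank $N-2$, and $dt_1,dt_2,dt_3$ are pairwise linearly independent on its kernel.

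The extra variables allow conditions on traces and on power residues. For example, $H_q$ is the non-degenerate system given by $b=c^2a+c$, $r^2+r=ac$, $cs=1$. Comparison with Lemma \ref{few} shows that the number 11 in the next theorem is best possible.

\begin{thm}\label{core11}
For $q\geq q_0(D)$, every non-degenerate algebraic triple system of complexity $D$ has $\Omega_D(q^3)$ cores on at most 11 vertices.
\end{thm}

We use the estimates of Lang and Weil \cite{LW}. A variety of dimension $d$ has $O(q^d)$ points over $\FF_q$. If it is absolutely irreducible and defined over $\FF_q$, then it has $q^d+O(q^{d-1/2})$ such points. The constants depend only on the degree and the ambient dimension.

\begin{proof}
Let $W\subset V^8$ consist of the 8-tuples whose triples have the form
\[ \begin{array}{llll}
e_1=(a_1,b_1,x),& e_2=(a_2,b_1,y),& e_3=(a_2,b_2,x),& e_4=(a_3,b_2,z),\\
e_5=(a_3,b_3,y),& e_6=(a_4,b_3,x),& e_7=(a_4,b_4,y),& e_8=(a_1,b_4,z).
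\end{array} \]
This imposes 13 equations. After rescaling the coordinates, the tangent plane of $V$ at $v$ is described by $dt_1+dt_2=dt_3$. The linearized system of $W$ at $(v,\ldots,v)$ then leaves $da_1,dy,dz$ free. Its alternating sum gives $dx=2\,dz-dy$, and all other differentials are determined.

The solution space thus has dimension $3=16-13$, so $W$ is smooth of dimension three at this rational point. The unique geometric component $W_0$ through the point is defined over $\FF_q$, and it has degree $O_D(1)$ by B\'ezout's theorem. Since $dx-dz=dz-dy$ is not zero on the tangent space, neither $x-z$ nor $y-z$ vanishes identically on $W_0$.

Any two of $t_1,t_2,t_3$ are local coordinates on $V$ at $v$, so the third is a power series in them. Hence, if two of the $e_i$ agree in two vertices identically on $W_0$, then they agree identically in the third. Also, $J=\det\big(\partial(F_1,\ldots,F_{N-2})/\partial(t_3,\ldots,t_N)\big)$ is not zero at $v$.

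Discard the points of $W_0(\FF_q)$ where $J$ vanishes at one of the eight entries. Discard also those where two vertices in the same class coincide without coinciding identically on $W_0$. There remain $q^3-O_D(q^{5/2})$ points. At each of them $z\notin\{x,y\}$, and the distinct triples among the $e_i$ form a linear hypergraph.

If $x=y$, then $e_1=e_2=e_3$ and $e_5=e_6=e_7$. We get a 4-cycle labelled $x,z,x,z$, which is a core. If $x\neq y$, then cyclically consecutive edges have different labels, so $e_1\neq e_3$ and $e_5\neq e_7$ by linearity. The eight edges then form a core, unless $e_4=e_8$. In that case $a_1=a_3$ and $b_2=b_4$, and the other six edges form a core.

In every case the core has at most 11 vertices and contains all the $a_i$ and $b_i$. As $J\neq0$, B\'ezout's theorem shows that these vertices determine the point of $W_0$ up to $O_D(1)$ choices. So we have found $\Omega_D(q^3)$ different cores.
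\end{proof}

\subsection{$k=15$}

\begin{thm}\label{core15}
\[ \core(n,15)=O\left(n^2\Big(\frac{\log\log n}{\log n}\Big)^{1/7}\right). \]
\end{thm}

As in \cite{SS}, a hypergraph without small cores has few triangles. In place of the removal lemma we use a second fact: the graph formed by any large set of labels has few 4-cycles. Together these force a correlation inside every large set of labels. We reach a contradiction by refining a partition of the labels. The classes $A$ and $B$ are never partitioned, and this is why no tower appears.

Bounds on 4-cycles were used for counting in sparse graphs by Conlon, Fox, Sudakov, and Zhao \cite{CFSZ}. The refinement is a weak regularity argument in the sense of Frieze and Kannan \cite{FK}, carried out by conditioning on random coordinates as in Barak, Raghavendra, and Steurer \cite{BRS}. The first two lemmas are versions of steps in \cite{SS}, and we prove them in the form we need.

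\begin{lem}\label{linear}
If $H_n^3$ has no core on at most 12 vertices, then it has a linear tripartite subgraph with at least $\frac29e(H_n^3)-O(n^{3/2})$ edges.
\end{lem}

\begin{proof}
A random partition gives a tripartite subgraph on classes $A,B,C$ with at least $\frac29e(H_n^3)$ edges. For each $(a,b)\in A\times B$, group the edges containing $a$ and $b$ into disjoint pairs, leaving at most one over. For each such pair $(a,b,c),(a,b,c')$, put an edge $cc'$ in an auxiliary multigraph on $C$. A cycle of length $\ell\in\{2,3,4\}$ in it would give a core on at most $3\ell$ vertices. So it is a simple $C_4$-free graph, and has $O(n^{3/2})$ edges. Delete all the paired edges, and repeat for $A\times C$ and $B\times C$.
\end{proof}

Suppose now that $H_n^3$ has $\varepsilon n^2$ edges and no core on at most 15 vertices. We may assume that $n$ is large and $\varepsilon\geq1/\log n$. Lemma \ref{linear} gives a linear tripartite subgraph with at least $\varepsilon n^2/5$ edges. Its degrees are at most $n$, so at least $\varepsilon n/10$ labels have degree at least $\varepsilon n/10$. Discard the other labels, delete surplus edges, and add isolated vertices to $A$ and $B$. We obtain a linear tripartite hypergraph $H$, with no core on at most 15 vertices, in which
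\[ |A|=|B|=n,\qquad n^{15/16}\leq|C|\leq n,\qquad\mbox{every label has degree } pn, \]
where $pn=\lceil\varepsilon n/10\rceil$. In particular $p\geq 1/(10\log n)$. We have to bound $p$ from above.

A \emph{triangle} is a pair $(f,z)$, where $f=(a_0,b_0,c)$ is an edge and $z\neq c$ is a label for which there are edges $(a,b_0,z)$ and $(a_0,b,z)$. These two edges are the \emph{sides} of the triangle, and they are distinct by linearity. We call $a,b$ its \emph{ends}. The ends and $z$ determine the triangle.

\begin{lem}\label{triangles}
$H$ has at most $2n^{5/2}$ triangles.
\end{lem}

\begin{proof}
Suppose that there are $T>2n^{5/2}$ triangles. By the Cauchy--Schwarz inequality, there are at least $T^2/n^2-T>n^3$ ordered pairs $((f,z),(g,w))$ of distinct triangles with the same ends. In each of them $z\neq w$. There are at most $n^3$ choices for $g$ and the label of $f$. So we find two different pairs
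\[ ((f,z),(g,w))\qquad\mbox{and}\qquad((f',z'),(g,w')) \]
in which $f$ and $f'$ have the same label $c$.

If $w=w'$, then $(f,z)$ and $(f',z')$ are distinct triangles with the same ends. Thus $z\neq z'$, and $f\neq f'$ by linearity. These two triangles form a core on at most nine vertices.

Let $w\neq w'$, and consider the eight sides of the four triangles. Each of $z,w,z',w'$ lies on two distinct sides. So does each end, and so do the vertices of $g$ in $A$ and $B$. If $f\neq f'$, then the sides together with $f$ and $f'$ form a core, with at most ten vertices in $A\cup B$ and at most five labels. If $f=f'$, then $z\neq z'$, since otherwise all four triangles would have the same ends and linearity would give $w=w'$. In this case the eight sides alone form a core on at most 14 vertices. Every case contradicts the choice of $H$.
\end{proof}

For a non-empty $X\subseteq C$, let $P_X$ be the $A\times B$ matrix whose $(a,b)$ entry is $1/|X|$ if $ab$ is an edge with label in $X$, and is 0 otherwise. For a matrix $M$ with singular values $\sigma_1(M)\geq\sigma_2(M)\geq\cdots$, write $\|M\|_r=(\sum_i\sigma_i(M)^r)^{1/r}$. The core in the next proof, two 4-cycles with the same labels, is the configuration studied by Gowers and Long in \cite{GL}.

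\begin{lem}\label{fourth}
If $|X|\geq\sqrt{2n}$, then $\|P_X\|_4^4\leq2$.
\end{lem}

\begin{proof}
The quantity $|X|^4\|P_X\|_4^4=|X|^4\operatorname{tr}\big((P_XP_X^{\mathsf T})^2\big)$ counts the closed walks $a,b,a',b'$ with $a\in A$ and all labels in $X$. At most $2n|X|^2$ of them have $a=a'$ or $b=b'$. The rest run around 4-cycles.

Suppose that two of the latter have the same sequence of labels. A vertex and a label determine an edge, so the two walks use different edges at every step. Their union is then a core on at most 12 vertices. Hence there are at most $|X|^4$ such walks, and $\|P_X\|_4^4\leq1+2n/|X|^2\leq2$.
\end{proof}

For $v\in A\cup B$ and $c\in C$, let $\xi_v(c)=1$ if some edge contains both $v$ and $c$, and let $\xi_v(c)=0$ otherwise. Write $\EE_X$ for the average over $c\in X$, and put $u_v=u_v(X)=\EE_X\xi_v$. The row and column sums of $P_X$ are the numbers $u_a$ and $u_b$, and
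\[ \sum_{a\in A}u_a=\sum_{b\in B}u_b=pn. \]
Define an $A\times B$ matrix by
\[ R_X(a,b)=\frac{\EE_X\xi_a\xi_b-u_au_b}{\sqrt{u_b}}. \]
Here and below, a fraction with denominator $\sqrt{u_b}=0$ is read as zero.

\begin{lem}\label{corr}
If $|X|\geq n^{7/8}$, then $\sum_{a,b}R_X(a,b)^2\geq p^9n^2/32$.
\end{lem}

\begin{proof}
Write $P=P_X$, $R=R_X$ and $m(a,b)=\EE_X\xi_a\xi_b$. We estimate $\langle P,R\rangle=\sum_{a,b}P(a,b)R(a,b)$ in two ways.

The sum $|X|^2\sum_{a,b} P(a,b)m(a,b)$ counts certain pairs $(f,z)$ of an edge and a label. Each of them is a triangle, unless $z$ is the label of $f$. By Lemma \ref{triangles},
\[ \sum_{a,b}P(a,b)m(a,b)\leq\frac{2n^{5/2}+n^2}{|X|^2}\leq3n^{3/4}. \]
Since $m(a,b)\leq u_b$, the Cauchy--Schwarz inequality gives
\[ \sum_{a,b}P(a,b)\frac{m(a,b)}{\sqrt{u_b}}\leq\sum_{a,b}P(a,b)\sqrt{m(a,b)}\leq\big(pn\cdot3n^{3/4}\big)^{1/2}\leq2n^{7/8}. \]
Next, choose $(a,b)$ with probability $P(a,b)/(pn)$. By the convexity of $t\log t$,
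\[ \EE\log u_a=\frac1{pn}\sum_au_a\log u_a\geq\log p, \]
and the same holds for $u_b$. Jensen's inequality gives $\EE\, u_a\sqrt{u_b}\geq p^{3/2}$, that is, $\sum_{a,b} P(a,b)u_a\sqrt{u_b}\geq p^{5/2}n$. As $p\geq1/(10\log n)$ and $n$ is large, we conclude that
\begin{equation}\label{low}
|\langle P,R\rangle|\geq p^{5/2}n-2n^{7/8}\geq\tfrac12p^{5/2}n.
\end{equation}

For the upper estimate, write $R=\EE_X\,\phi\psi^{\mathsf T}$, where $\phi_a=\xi_a-u_a$ and $\psi_b=(\xi_b-u_b)/\sqrt{u_b}$. In the Euclidean norm, $\EE_X|\phi|^2\leq pn$ and $\EE_X|\psi|^2\leq n$. Therefore
\[ \|R\|_1\leq\EE_X|\phi||\psi|\leq\sqrt p\,n. \]
Von Neumann's trace inequality, followed by H\"older's inequality with exponents $4,2,4$, gives
\[ |\langle P,R\rangle|\leq\sum_i\sigma_i(P)\sigma_i(R)\leq\|P\|_4\,\|R\|_1^{1/2}\,\|R\|_2^{1/2}. \]
Take fourth powers and apply \eqref{low} and Lemma \ref{fourth}. We get $p^{10}n^4/16\leq2pn^2\|R\|_2^2$. Since $\|R\|_2^2=\sum_{a,b}R(a,b)^2$, the lemma follows.
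\end{proof}

\begin{proof}[Proof of Theorem \ref{core15}]
Put $s=\lfloor64p^{-8}\rfloor+1$, and suppose that
\begin{equation}\label{small}
sp\log(e/p)\leq\tfrac1{32}\log n.
\end{equation}
Choose $c\in C$ and $b_1,\ldots,b_s\in B$ uniformly and independently. For $0\leq t\leq s$, let
\[ X_t=\{c'\in C:\xi_{b_i}(c')=\xi_{b_i}(c)\mbox{ for all }i\leq t\},\qquad
\Phi_t=\EE\sum_{a\in A}u_a(X_t)^2. \]
Then $0\leq\Phi_t\leq pn$.

We first show that $X_t$ is often large. For fixed $b_1,\ldots,b_t$, the average of $\log(|C|/|X_t|)$ over $c$ is the entropy of the vector $(\xi_{b_i}(c))_{i\leq t}$. This is at most $\sum_{i\leq t}h(u_{b_i}(C))$, where $h(x)=-x\log x-(1-x)\log(1-x)$. The function $h$ is concave, and $u_b(C)$ has mean $p$ over $b\in B$. So
\[ \EE\log\frac{|C|}{|X_t|}\leq t\,h(p)\leq sp\log(e/p)\leq\tfrac1{32}\log n. \]
If $|X_t|<n^{7/8}$, then $\log(|C|/|X_t|)>\frac1{16}\log n$. By Markov's inequality, $|X_t|\geq n^{7/8}$ with probability at least $1/2$.

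Now let $t<s$, and condition on $b_1,\ldots,b_t$, on $X_t=X$, and on $b_{t+1}=b$. Then $c$ is uniform in $X$, and $u_a(X_{t+1})$ is the conditional expectation of $\xi_a$ given $\xi_b$ on $X$. If $0<u_b(X)<1$, it follows that
\[ \EE\,u_a(X_{t+1})^2-u_a(X)^2=\frac{\big(\EE_X\xi_a\xi_b-u_a(X)u_b(X)\big)^2}{u_b(X)(1-u_b(X))}\geq R_X(a,b)^2. \]
If $u_b(X)\in\{0,1\}$, then the left side and $R_X(a,b)$ are both zero. Sum over $a$, average over $b$, and remove the conditioning. By Lemma \ref{corr},
\[ \Phi_{t+1}-\Phi_t\geq\frac1n\,\EE\sum_{a,b}R_{X_t}(a,b)^2\geq\frac{p^9n}{64}. \]
Thus $\Phi_s\geq sp^9n/64>pn$, a contradiction.

So \eqref{small} is false. As $s\leq65p^{-8}$ and $p\geq1/(10\log n)$, we obtain
\[ p^7\leq\frac{2080\log(e/p)}{\log n}=O\Big(\frac{\log\log n}{\log n}\Big). \]
Since $\varepsilon\leq10p$, the theorem follows.
\end{proof}

\section{Summary}

The least $k$ for which $\core(n,k)=o(n^2)$ lies between 11 and 15. We have not determined it. Theorem \ref{core11} is some evidence for the value 11, but for general hypergraphs we cannot prove even $\core(n,14)=o(n^2)$. We also do not know whether $\core(n,15)=O(n^{2-\delta})$ for some $\delta>0$.

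\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\multicolumn{3}{|c|}{Bounds on $\core(n,k)$}\\
\hline
$k=6,7,8$ & $\Theta(n^2)$ & \cite{SS}\\
$k=9,10$ & $\Theta(n^2)$ & Theorem \ref{core10}\\
\hline
$k=11$ & at least $n^2\exp(-O((\log n)^{2/3}))$ & \cite{KSW}\\
$11\leq k\leq14$ & $O(n^2)$; whether it is $o(n^2)$ is open & see Theorem \ref{core11}\\
$k=15$ & $O(n^2(\log\log n/\log n)^{1/7})$ & Theorem \ref{core15}\\
\hline
\end{tabular}
\medskip
\caption{Each entry concerns cores on at most $k$ vertices.}
\label{table}
\end{table}

\begin{thebibliography}{99}

\bibitem{BRS} B. Barak, P. Raghavendra, and D. Steurer, Rounding semidefinite programming hierarchies via global correlation, \emph{Proc. 52nd IEEE FOCS} (2011), 472--481.

\bibitem{BES} W. G. Brown, P. Erd\H os, and V. T. S\'os, Some extremal problems on $r$-graphs, in \emph{New Directions in the Theory of Graphs}, Academic Press, 1973, 53--63.

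\bibitem{CF} C. J. Colbourn and Y. Fujiwara, Small stopping sets in Steiner triple systems, \emph{Cryptogr. Commun.} 1 (2009), 31--46.

\bibitem{CFSZ} D. Conlon, J. Fox, B. Sudakov, and Y. Zhao, The regularity method for graphs with few 4-cycles, \emph{J. London Math. Soc.} 104 (2021); arXiv:2004.10180.

\bibitem{Fox} J. Fox, A new proof of the graph removal lemma, \emph{Ann. of Math.} 174 (2011), 561--579.

\bibitem{FK} A. Frieze and R. Kannan, Quick approximation to matrices and applications, \emph{Combinatorica} 19 (1999), 175--220.

\bibitem{GS} L. Gishboliner and A. Shapira, Constructing dense grid-free linear 3-graphs, \emph{Proc. Amer. Math. Soc.} 150 (2022); arXiv:2010.14469.

\bibitem{GL} W. T. Gowers and J. Long, Partial associativity and rough approximate groups, \emph{Geom. Funct. Anal.} 30 (2020); arXiv:1904.08732.

\bibitem{KSW} X. Kong, C. Shangguan, and X. Wang, A near-quadratic lower bound for the Brown--Erd\H os--S\'os $(9,6)$-problem, arXiv:2611.05261.

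\bibitem{LW} S. Lang and A. Weil, Number of points of varieties in finite fields, \emph{Amer. J. Math.} 76 (1954), 819--827.

\bibitem{Po} C. Pohoata, Grid-free linear hypergraphs via Cayley--Bacharach, arXiv:2602.14716.

\bibitem{RSz} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, in \emph{Combinatorics (Keszthely, 1976)}, North-Holland, 1978, 939--945.

\bibitem{SS} D. Solymosi and J. Solymosi, Small cores in 3-uniform hypergraphs, \emph{J. Combin. Theory Ser. B} 122 (2017), 897--910; arXiv:1504.01829.

\bibitem{So} J. Solymosi, On the Tur\'an number of the $G_{3\times3}$ in linear hypergraphs, arXiv:2504.16973.

\end{thebibliography}

\end{document}
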